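\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\title{Overconvergence of isocrystals cannot be checked on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Overconvergence is a condition at infinity on a convergent isocrystal. Over every perfect field of positive characteristic, we construct a convergent isocrystal of rank two on a smooth surface which is not overconvergent, although its pullback to every smooth curve is. Thus the cut-by-curves criterion for overconvergence is false without a Frobenius structure, however large the ground field.
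\end{abstract}
\maketitle

\section{Introduction}

Conditions at infinity can often be tested on curves. This holds for regular singularity of complex flat connections \cite{Del} and for tameness of \'etale coverings \cite{KS}.

Let $k$ be a perfect field of characteristic $p>0$ and $X$ a smooth $k$-variety. We call a convergent isocrystal $E$ on $X$ \emph{overconvergent} if it is isomorphic to the convergent isocrystal underlying some overconvergent isocrystal. The cut-by-curves problem asks whether $E$ is overconvergent as soon as its pullback to every smooth curve is.

For isocrystals with Frobenius structure a positive answer is conjectured in \cite[Conj.~5.17]{Ked2}. Grubb, Kedlaya and Upton \cite{GKU} proved it over finite fields under an additional condition on wild ramification. Shiho proved two cut-by-curves criteria which need no Frobenius structure, for $k$ large enough. One detects overconvergence of a connection which is already given on a strict neighborhood \cite{Sh1}. The other detects log extendability of an isocrystal which is already overconvergent \cite{Sh2}. These results leave open the case of an arbitrary convergent isocrystal. We show that there the answer is negative.

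\begin{Theorem}\label{thm:main}
Let $k$ be a perfect field of characteristic $p>0$ and
\[X=\mathbb{G}_m\times(\mathbb{P}^1\setminus\{0,1,\infty\}).\]
There is a convergent isocrystal $E$ of rank two on $X$ such that:
\begin{enumerate}
\item[(a)] $E$ is an extension of two overconvergent isocrystals of rank one;
\item[(b)] $\varphi^*E$ is overconvergent for every $k$-morphism $\varphi\colon C\to X$ from a smooth curve;
\item[(c)] $E$ is not overconvergent.
\end{enumerate}
\end{Theorem}

The isocrystal is defined over $\mathbb{F}_p$ and does not depend on $k$. Hence (b) also covers curves over all perfect extensions of $k$, and in particular generic curves. The exponents of $E$ are $p$-adic Liouville numbers, a classical source of pathologies on curves (see \cite[Ch.~13]{Ked1}). It has no Frobenius structure, so it does not contradict \cite[Conj.~5.17]{Ked2}; it shows that the Frobenius structure cannot be dropped there. Nor is the failure special to one surface.

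\begin{Corollary}\label{cor:all}
Every smooth connected $k$-variety of dimension at least two has a dense open subset carrying a convergent isocrystal with properties \emph{(a)}, \emph{(b)} and \emph{(c)}.
\end{Corollary}

To prove (c), it does not suffice to show that an extension class fails to be overconvergent. The functor from overconvergent to convergent isocrystals is not fully faithful \cite{Abe}, so an overconvergent model of $E$ need not respect the extension. We use an intrinsic obstruction instead. Expand along a boundary divisor, and consider the pole orders of the first $N$ divided powers of a derivation tangent to it. Such pole orders govern regular singularity of stratified bundles, see \cite[\S4]{Kin}. We prove that for an overconvergent connection with bounded divided powers their growth has a gap: if it is $o(N)$, then it is $O(\log N)$ (Theorem~\ref{thm:gap}). For $E$ it is of order $(\log N)^2$.

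Section~\ref{sec:isoc} fixes notation and reduces overconvergence on a curve to a local statement. Section~\ref{sec:poles} contains the gap theorem. In Section~\ref{sec:curves} we construct $E$ and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:all}.

\section{Convergent and overconvergent isocrystals}\label{sec:isoc}

Write $W=W(k)$ and $K=W[1/p]$, with $|p|=p^{-1}$. Let $A$ be a smooth $W$-algebra with special fiber $X$, $p$-adic completion $\widehat A$ and weak completion $A^\dagger\subseteq\widehat A$. We use the following descriptions from \cite[\S2]{Ber}.

A convergent isocrystal on $X$ is a finite projective $\widehat A[1/p]$-module with an integrable connection such that, in \'etale coordinates, the divided powers $\nabla^{[I]}=\nabla^I/I!$ satisfy $|\nabla^{[I]}e|\,\eta^{|I|}\to0$ for all sections $e$ and all $\eta<1$. An overconvergent isocrystal is a finite projective $A^\dagger[1/p]$-module with an integrable connection satisfying the corresponding condition on strict neighborhoods. Its underlying convergent isocrystal is its base change to $\widehat A[1/p]$. Pullbacks may be computed with any lift of the morphism.

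\begin{Definition}
Let $\theta$ be a closed $1$-form over $\widehat A$, and put $\nabla_\theta h=dh+h\theta$. For a $1$-form $\omega$ over $\widehat A$ with $d\omega+\theta\wedge\omega=0$, let $E(\theta,\omega)$ be the free $\widehat A[1/p]$-module on $e_1,e_2$ with the integrable connection
\[\nabla e_1=\theta\, e_1,\qquad \nabla e_2=\omega\, e_1.\]
\end{Definition}

Replacing $e_2$ by $e_2-he_1$ shows that
\begin{equation}\label{eq:gauge}
E(\theta,\omega)\cong E(\theta,\omega-\nabla_\theta h)\qquad\text{for }h\in\widehat A.
\end{equation}
We call $\theta$ a \emph{Kummer form} if it is a $\Z_p$-linear combination of forms $\dlog f$ with $f\in(A^\dagger)^\times$. In this case $\nabla_\theta$ is a tensor product of pullbacks of Kummer isocrystals on $\mathbb{G}_m$, so it defines an overconvergent isocrystal $L$. Extensions of the trivial overconvergent isocrystal by $L$ are classified by $H^1_{\mathrm{rig}}(X,L)$, the first cohomology of the de Rham complex of $\nabla_\theta$ over $A^\dagger[1/p]$ \cite[Prop.~1.3.1]{CLS}. Hence $E(\theta,\omega)$ is overconvergent if $\theta$ is a Kummer form and $\omega$ has coefficients in $A^\dagger$.

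Now let $C$ be a smooth connected affine curve with smooth compactification $\overline C$. Lift $\overline C$ to a smooth projective $W$-curve, and lift each $P\in\overline C\setminus C$ to a closed subscheme $\Spec W_P$, where $W_P=W(k(P))$. Let $\Spec R$ be the complement of these subschemes, and choose a local equation $s$ for each of them. Let $\cO_P$ be the $p$-adic completion of $W_P(\!(s)\!)$. Let $\cO_P^\dagger\subseteq\cO_P$ be the ring of series whose reduction modulo $p^i$ has a pole of order $O(i)$. A function or $1$-form over $\widehat R$ is defined over $R^\dagger$ exactly when its reduction modulo $p^i$ has poles of order $O(i)$, that is, when its expansion at every $P$ is defined over $\cO_P^\dagger$.

\begin{Lemma}\label{lem:local}
Let $\theta$ be a Kummer form over $R^\dagger$ and $\omega$ a $1$-form over $\widehat R$. Suppose that for every $P\in\overline C\setminus C$ there is $h_P\in\cO_P$ with $\omega-\nabla_\theta h_P\in\cO_P^\dagger\,ds$. Then $E(\theta,\omega)$ is overconvergent.
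\end{Lemma}

\begin{proof}
For large $l$, the map
\[\widehat R\oplus\bigoplus_P s^{-l}W_P[\![s]\!]\longrightarrow\bigoplus_P\cO_P\]
is surjective modulo $p$ by Riemann--Roch. Both sides are $p$-adically complete, so it is surjective. Choose $h\in\widehat R$ with $h_P-h\in s^{-l}W_P[\![s]\!]$ for all $P$. Then
\[\omega-\nabla_\theta h=(\omega-\nabla_\theta h_P)+\nabla_\theta(h_P-h)\in\cO_P^\dagger\,ds\]
for all $P$. So $\omega-\nabla_\theta h$ is defined over $R^\dagger$, and \eqref{eq:gauge} applies.
\end{proof}

\section{Pole orders of divided powers}\label{sec:poles}

Let $F$ be a finite unramified extension of the completion of $K(y,x_3,\dots,x_n)$ for the Gauss norm, where $n\geq2$. Put $\partial=\partial/\partial y$. The operators $\partial^{[N]}=\partial^N/N!$ preserve the ring of integers $\cO_F$.

Let $\cE$ be the field of series $f=\sum_{i\in\Z}a_it^i$ with bounded coefficients $a_i\in F$ such that $a_i\to0$ as $i\to-\infty$. For $0<\rho\leq1$ put $|f|_\rho=\sup_i|a_i|\rho^i$. The series with $|f|_\rho<\infty$ for some $\rho<1$ form a subfield $\cE^\dagger$. The derivation $\partial$ acts on both fields coefficientwise.

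\begin{Definition}
For $\varepsilon>0$, let $\pol_\varepsilon(f)$ be the least integer $l\geq0$ such that $|a_i|<\varepsilon$ for all $i<-l$. For matrices, $\pol_\varepsilon$ and $|\cdot|_\rho$ denote the maximum over the entries.

Let $M$ be a finite dimensional $\cE$-vector space with a connection $\nabla$ relative to $\partial$, and let $e$ be a basis. Define matrices $G_N$ by $\nabla^{[N]}e=eG_N$, and put
\[\Pi_\varepsilon(N)=\max_{i\leq N}\pol_\varepsilon(G_i).\]
We call $M$ \emph{bounded} if $\sup_N|G_N|_1<\infty$.
\end{Definition}

Directly from the definition,
\begin{equation}\label{eq:pol}
\varepsilon\rho^{-\pol_\varepsilon(f)}\leq\max(\varepsilon,|f|_\rho).
\end{equation}

\begin{Lemma}\label{lem:basis}
Boundedness is independent of the basis. If $M$ is bounded and $\Pi'$ is computed in a second basis, then for each $\varepsilon>0$ there is $\delta>0$ with $\Pi'_\varepsilon(N)\leq\Pi_\delta(N)+O(1)$.
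\end{Lemma}

\begin{proof}
In the basis $eU$, the Leibniz rule gives
\[G'_N=\sum_{i=0}^NU^{-1}G_i\,\partial^{[N-i]}(U).\]
The operators $\partial^{[j]}$ increase neither $|\cdot|_1$ nor $\pol_\delta$. The first claim follows. Let $c\geq1$ bound $|U|_1$, $|U^{-1}|_1$ and all $|G_i|_1$, and put $\delta=\varepsilon/c^2$. Split each of the three factors into a part with pole order at most its $\pol_\delta$ and a part of norm less than $\delta$. This gives $\Pi'_\varepsilon(N)\leq\Pi_\delta(N)+\pol_\delta(U)+\pol_\delta(U^{-1})$.
\end{proof}

\begin{Theorem}\label{thm:gap}
Let $M$ be bounded, and suppose that $G_1$ has entries in $\cE^\dagger$ for some basis. Then in every basis the following hold.
\begin{enumerate}
\item[(a)] $\Pi_\varepsilon(N)=O(N)$ for all $\varepsilon>0$.
\item[(b)] If $\Pi_\varepsilon(N)=o(N)$ for all $\varepsilon>0$, then $\Pi_\varepsilon(N)=O(\log N)$ for all $\varepsilon>0$.
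\end{enumerate}
\end{Theorem}

The proof uses two known results. Suppose that $M$ has rank $r$ and that $|G_1|_{\rho_0}<\infty$ for some $\rho_0=\exp(-\xi_0)<1$. For $\rho_0<\rho<1$, the matrix $G_1$ defines a differential module $M_\rho$ over the completion $F_\rho$ of $F(t)$ for $|\cdot|_\rho$. Its generic radius of convergence is
\[R(\rho)=\min\Bigl(1,\ \liminf_{N\to\infty}|G_N|_\rho^{-1/N}\Bigr).\]

\begin{enumerate}
\item[(KX)] The function $\psi(\xi)=-\log R(\exp(-\xi))$ on $(0,\xi_0)$ is continuous, convex and piecewise affine, with slopes in $\frac1{r!}\Z$ \cite[Thm.~2.2.6]{KX}.
\item[(DR)] Let $Y=\sum Y_Nz^N$ be an $r\times r$ matrix over a complete extension of $\mathbb{Q}_p$ with $Y_0=1$. If $Y$ converges on $|z|<1$ and $Y^{-1}\,dY/dz$ has bounded coefficients, then $|Y_N|=O(N^{r-1})$ (\cite{DR}; see also \cite[Thm.~18.2.1]{Ked1}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
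By Lemma~\ref{lem:basis} we may work in a basis with $|G_1|_{\rho_0}<\infty$. From $(N+1)G_{N+1}=\partial G_N+G_1G_N$ we obtain constants $a>1$ and $c\geq1$ with
\[|G_N|_{\rho_0}\leq a^N,\qquad |G_N|_1\leq c\qquad\text{for all }N.\]
Together with \eqref{eq:pol}, this proves (a).

Assume the hypothesis of (b). We first show that $R(\rho)=1$ for some $\rho<1$. Put $\varpi=p^{-1/(p-1)}$ and let $N$ be a power of $p$, so that $|N!|=\varpi^{N-1}$. Give $M_\rho$ the supremum norm of the basis. By the Leibniz rule, the operator norm of $\nabla^N$ satisfies $|\nabla^N|\leq|N!|\max_{i\leq N}|G_i|_\rho$. On the other hand $|G_l|_\rho\leq|\nabla^l|/|l!|$ for all $l$, so $\limsup_l|G_l|_\rho^{1/l}\leq|\nabla^N|^{1/N}/\varpi$. Therefore
\begin{equation}\label{eq:radius}
R(\rho)^{-N}\leq\varpi^{-1}\max_{i\leq N}|G_i|_\rho.
\end{equation}

Fix $\kappa>0$ and put $\delta=a^{-\kappa/\xi_0}$. For a large power $N$ of $p$, take $\rho=\exp(-\kappa/N)=\rho_0^\tau$, where $\tau=\kappa/(N\xi_0)$. For $i\leq N$ write $G_i=G_i^++G_i^-$, where $G_i^+$ consists of the terms of degree at least $-\Pi_\delta(N)$ in $t$. Then
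\begin{align*}
|G_i^+|_\rho&\leq c\exp\bigl(\kappa\,\Pi_\delta(N)/N\bigr),\\
|G_i^-|_\rho&\leq|G_i^-|_1^{1-\tau}\,|G_i^-|_{\rho_0}^{\tau}\leq\delta^{1-\tau}a^{N\tau}=\delta^{-\tau}.
\end{align*}
As $N\to\infty$, the right hand sides tend to $c$ and to $1$. So for large $N$, \eqref{eq:radius} gives
\[\frac{\psi(\kappa/N)}{\kappa/N}\leq\frac{\log(2c/\varpi)}{\kappa}.\]
Since $\kappa$ is arbitrary, $\liminf_{\xi\to0}\psi(\xi)/\xi=0$. The function $\psi$ is nonnegative and convex, so it tends to $0$ at $0$ and its slopes are nonnegative. By (KX) the slopes lie in a discrete set. Hence $\psi$ is linear near $0$, and its slope there must be $0$.

Thus we can fix $\rho\in(\rho_0,1)$ with $R(\rho)=1$. The matrix $Y=\sum G_Nz^N$ over $F_\rho$ converges on $|z|<1$. Applying $\nabla^{[N]}$ to $\nabla e=eG_1$ shows that
\[\frac{dY}{dz}=Y\sum_{N\geq0}\partial^{[N]}(G_1)z^N,\]
and the coefficients of the last series are bounded by $|G_1|_\rho$. By (DR), $|G_N|_\rho=O(N^{r-1})$. Now \eqref{eq:pol} gives $\Pi_\varepsilon(N)=O(\log N)$.
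\end{proof}

\begin{Remark}\label{rem:expand}
We apply the theorem as follows. Let $B$ be an \'etale algebra over $W[t,y,x_3,\dots,x_n]$, let $\mathfrak p$ be a minimal prime over $(p,t)$, and let $A=B[1/tg]$ with $g\notin\mathfrak p$. The completion of $B_{\mathfrak p}/(t)$ is the ring $\cO_F$ of a field $F$ as above. By \'etaleness, $B\to\cO_F$ lifts uniquely to a map $B\to\cO_F[\![t]\!]$ of algebras over $W[t,y,x_3,\dots,x_n]$, and this map commutes with $\partial$. It extends to maps
\[\widehat A[1/p]\to\cE,\qquad A^\dagger[1/p]\to\cE^\dagger.\]
A convergent isocrystal $E$ on $\Spec A/pA$ thus gives a module $M=E\otimes\cE$. If $E$ is overconvergent, then $M$ descends to the field $\cE^\dagger$, so $G_1$ has entries in $\cE^\dagger$ for some basis.
\end{Remark}

\section{The isocrystal and its restriction to curves}\label{sec:curves}

Let $A=W[t^{\pm1},y^{\pm1},(y-1)^{-1}]$. Its special fiber is the surface $X$ of Theorem~\ref{thm:main}.

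We choose positive integers $m_j,n_j,b_j,d_j$ for $j\geq1$ with
\begin{equation}\label{eq:sizes}
m_j^2\leq n_j\leq2m_j^2,\qquad m_j^3\leq b_j\leq2m_j^3,\qquad 3m_j^3\leq d_j\leq4m_j^3.
\end{equation}
Start with $(m_1,n_1,b_1,d_1)=(1,1,1,3)$. Given the $j$th quadruple, put $m_{j+1}=p^{d_j}$. For the index $j+1$, each interval in \eqref{eq:sizes} meets every residue class modulo $p^{d_j}$. So we can require
\[n_{j+1}\equiv n_j,\qquad b_{j+1}\equiv b_j-p^{m_j},\qquad d_{j+1}\equiv d_j\pmod{p^{d_j}}.\]
Put $c_j=d_j-b_j\geq m_j^3$. Note that $m_j<d_j<m_{j+1}$ and that the $n_j$ are strictly increasing. The limits
\[\alpha=\lim n_j,\qquad\beta=-\lim b_j,\qquad\gamma=-\lim c_j\]
exist in $\Z_p$. The numbers $\alpha_j=\alpha-n_j$, $\beta_j=\beta+b_j$ and $\gamma_j=\gamma+c_j$ satisfy
\begin{equation}\label{eq:cong}
\alpha_j\equiv0,\qquad\beta_j\equiv p^{m_j},\qquad\gamma_j\equiv-p^{m_j}\pmod{p^{d_j}}.
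\end{equation}
In particular all three are divisible by $p^{m_j}$.

\begin{Definition}
Put
\[\theta=\alpha\frac{dt}{t}+\beta\frac{dy}{y}+\gamma\frac{dy}{y-1},\qquad u_j=t^{-n_j}y^{b_j}(y-1)^{c_j},\]
and
\[\omega=\sum_{j\geq1}\nabla_\theta u_j=\sum_{j\geq1}u_j\Bigl(\alpha_j\frac{dt}{t}+\beta_j\frac{dy}{y}+\gamma_j\frac{dy}{y-1}\Bigr).\]
This series converges $p$-adically, and $d\omega+\theta\wedge\omega=0$. We define $E=E(\theta,\omega)$.
\end{Definition}

Binomial coefficients of $p$-adic integers are $p$-adic integers. Hence $\nabla^{[I]}e_1$ and $\nabla^{[I]}(u_je_1)$ lie in $Ae_1$ for all $I$. For $I\neq0$ we get $\nabla^{[I]}e_2=\sum_j\nabla^{[I]}(u_je_1)\in\widehat Ae_1$. So all divided powers preserve $\widehat Ae_1\oplus\widehat Ae_2$, and $E$ is a convergent isocrystal.

\begin{Proposition}\label{prop:growth}
Let $F$ and $\cE$ be as in Section~\ref{sec:poles}. Then $M=E\otimes\cE$ has no basis in which $G_1$ has entries in $\cE^\dagger$.
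\end{Proposition}

\begin{proof}
We have just seen that $M$ is bounded. We compute $\Pi_\varepsilon$ in the basis $e_1,e_2$. Define $q_{j,N}\in\cO_F$ by
\[\sum_{N\geq0}q_{j,N}z^N=\Bigl(1+\frac zy\Bigr)^{\beta_j}\Bigl(1+\frac z{y-1}\Bigr)^{\gamma_j}.\]
The coefficient of $\nabla^{[N]}e_1$ does not involve $t$, and for $N\geq1$
\[\nabla^{[N]}e_2=\sum_{j\geq1}q_{j,N}\,y^{b_j}(y-1)^{c_j}\,t^{-n_j}e_1.\]
Thus the coefficient of $t^{-n_j}$ has absolute value $|q_{j,N}|$.

Differentiating the generating series in $z$ shows that $p^{m_j}$ divides $Nq_{j,N}$. So $|q_{j,N}|\leq Np^{-m_j}$. If $|q_{j,N}|\geq\varepsilon$, it follows that $m_j\leq\log_p(N/\varepsilon)$. By \eqref{eq:sizes},
\[\Pi_\varepsilon(N)\leq2\bigl(\log_p(N/\varepsilon)\bigr)^2=o(N).\]

Now take $N=p^{m_j}$. By \eqref{eq:cong}, the generating series is congruent modulo $(p,z^{N+1})$ to $(1+z^N/y^N)(1+z^N/(y-1)^N)^{-1}$. Hence
\[q_{j,N}\equiv y^{-N}-(y-1)^{-N}\not\equiv0\pmod p,\]
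and $\Pi_1(N)\geq n_j\geq(\log_pN)^2$. So $\Pi_1(N)$ is not $O(\log N)$, and the claim follows from Theorem~\ref{thm:gap}(b).
\end{proof}

The obstruction comes from the variation of $y^{\beta_j}(y-1)^{\gamma_j}$ along the divisor $t=0$. This function is a $p^{m_j}$th power, and $p^{m_j}$ is far larger than the degree of $u_j$. For this reason no fixed curve sees the variation.

\begin{Proposition}\label{prop:curves}
For every $k$-morphism $\varphi\colon C\to X$ from a smooth curve, $\varphi^*E$ is overconvergent.
\end{Proposition}

\begin{proof}
We may assume that $C$ is connected. If $C$ is proper, then $\varphi$ factors through a closed point and the claim is clear. So let $C$ be affine, with lift $\Spec R$ as in Section~\ref{sec:isoc}. Lift $\varphi^*t$ and $\varphi^*y$ to elements of $R$, again written $t$ and $y$, and put $v=y-1$. Then $t,y,v$ are units of $R^\dagger$, and they define a lift of $\varphi$. We keep the names $\theta,u_j,\omega$ for the pullbacks. Fix $P\in\overline C\setminus C$. We verify the hypothesis of Lemma~\ref{lem:local} at $P$.

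For $f\in\{t,y,v\}$, let $o_f$ be the order at $P$ of the reduction of $f$. We can write
\[f=\kappa_f\,s^{o_f}f_+f_-,\qquad\kappa_f\in W_P^\times,\quad f_+\in1+sW_P[\![s]\!],\quad f_-\in1+pW_P(\!(s)\!).\]
For $a\in\Z_p$, the binomial series define $f_+^a\in1+sW_P[\![s]\!]$ and a unit $f_-^a$ of $\cO_P^\dagger$. Put
\[\lambda=(t_+t_-)^\alpha(y_+y_-)^\beta(v_+v_-)^\gamma,\qquad\mu_j^\pm=t_\pm^{\alpha_j}y_\pm^{\beta_j}v_\pm^{\gamma_j},\]
\[\sigma=\alpha o_t+\beta o_y+\gamma o_v,\qquad w_j=-n_jo_t+b_jo_y+c_jo_v.\]
There is a constant $c$, independent of $j$, with $|w_j|\leq cd_j$ for the usual absolute value. Let $D=d+\sigma\,ds/s$. Since $\theta=\sigma\,ds/s+\dlog\lambda$, we have $\lambda\nabla_\theta h=D(\lambda h)$ for $h\in\cO_P$. Moreover $\lambda u_j=\kappa_js^{w_j}\mu_j^+\mu_j^-$ with $\kappa_j\in W_P^\times$. Therefore
\begin{equation}\label{eq:omega}
\lambda\omega=\sum_j\kappa_jD(s^{w_j}\mu_j^+\mu_j^-).
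\end{equation}

The exponents $\alpha_j,\beta_j,\gamma_j$ are divisible by $p^{m_j}$. This has two consequences. First, $\mu_j^-\equiv1\pmod{p^{m_j}}$. Second, $d\mu_j^+\equiv0\pmod{p^{m_j}}$, so for $i\geq1$ the coefficient of $s^i$ in $\mu_j^+$ has absolute value at most $ip^{-m_j}$. The polar part of $s^{w_j}(\mu_j^+-1)$ involves only indices $1\leq i\leq cd_j\leq4cm_j^3$. Its norm is thus at most $4cm_j^3p^{-m_j}$, which tends to $0$. Hence we can write
\[s^{w_j}\mu_j^+\mu_j^-=s^{w_j}+r_j+h_j,\qquad r_j\in W_P[\![s]\!],\quad h_j\in\cO_P,\quad h_j\to0.\]
Put $h=\sum_j\kappa_jh_j\in\cO_P$ and
\[\sigma_j=\sigma+w_j=\alpha_jo_t+\beta_jo_y+\gamma_jo_v.\]
Then \eqref{eq:omega} becomes
\begin{equation}\label{eq:rest}
\lambda\omega-Dh=\sum_j\kappa_j\sigma_js^{w_j}\frac{ds}{s}+\sum_j\kappa_jDr_j.
\end{equation}
The first sum converges $p$-adically because $\sigma_j\to0$. So the second converges too, and it lies in the closed submodule $W_P[\![s]\!]\,ds/s$. We claim that the first sum lies in $\cO_P^\dagger\,ds$. There are two cases.

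Suppose that $y$ takes the value $0$ or $1$ at $P$. Then one of $o_y,o_v$ is positive and the other is zero. By \eqref{eq:sizes}, $w_j\geq m_j^3-2|o_t|m_j^2$, which is positive for large $j$. So only finitely many terms have a pole.

Otherwise $o_y=o_v$. Then $\sigma_j=\alpha_jo_t+(\beta_j+\gamma_j)o_y$ is divisible by $p^{d_j}$, by \eqref{eq:cong}. Modulo $p^i$ only the terms with $d_j<i$ survive, and they have poles of order at most $ci+1$.

This proves the claim. As $\lambda$ is a unit of $\cO_P^\dagger$, \eqref{eq:rest} shows that $h_P=h/\lambda$ satisfies $\omega-\nabla_\theta h_P\in\cO_P^\dagger\,ds$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The convergent isocrystal $E$ is an extension of the trivial isocrystal by the one attached to the Kummer form $\theta$. This gives (a). Part (b) is Proposition~\ref{prop:curves}. Part (c) follows from Proposition~\ref{prop:growth} and Remark~\ref{rem:expand}, applied with $B=W[t,y]$ and $g=y(y-1)$.
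\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Choose a regular system of parameters $t,y,x_3,\dots,x_n$ at a closed point. Since $k$ is perfect, these are \'etale coordinates on an affine neighborhood, which lifts to an \'etale $W[t,y,x_3,\dots,x_n]$-algebra $B$. Let $U$ be the locus in this neighborhood where $ty(y-1)\neq0$, and pull $E$ back along $(t,y)\colon U\to X$. Properties (a) and (b) are inherited. The divisor $t=0$ is nonempty, and $y(y-1)$ does not vanish at its generic points. So Remark~\ref{rem:expand} applies, and Proposition~\ref{prop:growth} gives (c).
\end{proof}

\begin{Remark}
The number $\alpha$ is irrational. Indeed, if $\alpha=a/b$, then for large $j$ the integer $a-bn_j$ is nonzero, of size $O(d_j)$, and divisible by $p^{d_j}$, which is impossible. A Frobenius structure on $E$ would make a positive tensor power of $\det E$ trivial. This would give a nonzero $f\in\cE$ with $t\,df/dt=-l\alpha f$ for some $l\geq1$, forcing $l\alpha\in\Z$. So $E$ has no Frobenius structure.

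We do not decide whether the cut-by-curves criterion holds over uncountable fields once the exponents on all curves are required to be non-Liouville.
\end{Remark}

\begin{thebibliography}{Ked2}
\bibitem[Abe]{Abe} T.~Abe, \emph{Some notes on Tsuzuki's full faithfulness conjecture}, Int. Math. Res. Not. IMRN (2011).
\bibitem[Ber]{Ber} P.~Berthelot, \emph{Cohomologie rigide et cohomologie rigide \`a supports propres, premi\`ere partie}, Pr\'epublication IRMAR 96-03, 1996.
\bibitem[CLS]{CLS} B.~Chiarellotto and B.~Le Stum, \emph{$F$-isocristaux unipotents}, Compositio Math. \textbf{116} (1999).
\bibitem[Del]{Del} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem[DR]{DR} B.~Dwork and P.~Robba, \emph{Effective $p$-adic bounds for solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc. \textbf{259} (1980).
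\bibitem[GKU]{GKU} T.~Grubb, K.~S.~Kedlaya and J.~Upton, \emph{A cut-by-curves criterion for overconvergence of $F$-isocrystals}, preprint, 2022.
\bibitem[Ked1]{Ked1} K.~S.~Kedlaya, \emph{$p$-adic differential equations}, Cambridge Stud. Adv. Math. 125, Cambridge Univ. Press, 2010.
\bibitem[Ked2]{Ked2} K.~S.~Kedlaya, \emph{Notes on isocrystals}, J. Number Theory \textbf{237} (2022).
\bibitem[KX]{KX} K.~S.~Kedlaya and L.~Xiao, \emph{Differential modules on $p$-adic polyannuli}, J. Inst. Math. Jussieu \textbf{9} (2010).
\bibitem[KS]{KS} M.~Kerz and A.~Schmidt, \emph{On different notions of tameness in arithmetic geometry}, Math. Ann. \textbf{346} (2010).
\bibitem[Kin]{Kin} L.~Kindler, \emph{Pullback of regular singular stratified bundles and restriction to curves}, Math. Res. Lett. \textbf{22} (2015).
\bibitem[Sh1]{Sh1} A.~Shiho, \emph{Cut-by-curves criterion for the overconvergence of $p$-adic differential equations}, Manuscripta Math. \textbf{132} (2010).
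\bibitem[Sh2]{Sh2} A.~Shiho, \emph{Cut-by-curves criterion for the log extendability of overconvergent isocrystals}, Math. Z. \textbf{269} (2011).
\end{thebibliography}

\end{document}
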